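\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sn}{\mathsf n}
\newcommand{\umu}{\underline\mu}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Orbit spaces of the Gelfand-Zeitlin group]{The orbit space of the Gelfand-Zeitlin group on an arbitrary fibre}
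\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand-Zeitlin group $A\simeq\C^{\binom n2}$ acts on each fibre of the Kostant-Wallach map on $\gl(n)$. Its orbits of dimension $\binom n2$ were counted by Colarusso and by Bielawski and Pidstrygach. We treat the orbits of all dimensions. We determine exactly which fibres contain finitely many orbits, and count the orbits of each dimension in them. For every fibre, we compute the Euler characteristic of the orbit space and bound its dimension on both sides with optimal constants. For the nilfibre this dimension is $\binom n2-n\log_2n+O(n)$, and the maximum over all fibres has the same asymptotics.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gl(n)$ be the Lie algebra of complex $n\times n$ matrices. We call the upper left $i\times i$ corner $x_i$ of a matrix $x$ its $i$th cutoff. Kostant and Wallach \cite{KW} proved that the transformations
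\begin{equation}\label{eq:flow}
x\mapsto\Ad(\exp g(x_i))\,x,\qquad 1\le i\le n-1,\quad g\in\C[t],\ \deg g<i,
\end{equation}
commute, where $\exp g(x_i)\in GL(i)\subset GL(n)$. They are the flows of the Gelfand-Zeitlin integrable system, and they define an action of a group $A\simeq\C^{\binom n2}$. Let $c=(p_1,\dots,p_n)$ be a sequence of monic polynomials with $\deg p_i=i$, and put $p_0=1$. The group $A$ preserves the fibre
$$
\gl(n)_c=\{x\in\gl(n)\mid \det(t-x_i)=p_i\text{ for }1\le i\le n\}.
$$
It acts there through the algebraic group $Z=\prod_{i<n}(\C[t]/p_i)^\times$. A matrix is strongly regular if its orbit has dimension $\binom n2$. Let $j_i$ be the number of distinct common roots of $p_i$ and $p_{i+1}$, and let $j(c)=\sum_{i<n}j_i$.

\begin{thm}[\cite{Col}]\label{thm:old}
The strongly regular elements of $\gl(n)_c$ form $2^{j(c)}$ orbits, and $Z$ acts freely on them.
\end{thm}

The purpose of this paper is to remove the hypothesis of strong regularity. A fibre may then contain continuous families of orbits, so we must say how orbits are to be counted. By Rosenlicht's theorem \cite{Ros}, a variety $X$ with an action of an algebraic group $G$ is a finite disjoint union of invariant locally closed subsets that have geometric quotients. We write $X/G$ for the disjoint union of these quotients. It is unique up to a constructible bijection. Its dimension is the number of parameters on which the orbits depend, also called the modality. Its Euler characteristic $\chi(X/G)$ is the number of orbits whenever that number is finite. We put $\gl(n)_c/A=\gl(n)_c/Z$.

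Our answers involve three further invariants. Let $m_i(\lambda)$ be the multiplicity of $\lambda$ as a root of $p_i$, and let $m(\lambda)=(m_1(\lambda),\dots,m_n(\lambda))$. Sums and products over $\lambda$ run over the distinct roots of $p_1\cdots p_n$. First, set
$$
P_i=\gcd(p_i,\,p_{i-1}p_{i+1}),\qquad e(c)=\sum_{i=1}^{n-1}\bigl(\deg P_i-\#\{\text{distinct roots of }P_i\}\bigr).
$$
Second, let $s(c)$ be the number of pairs $(i,\lambda)$ with $i<n$ and $m_i(\lambda)=1$ such that either $m_{i+1}(\lambda)=1$, or $i=n-1$ and $m_n(\lambda)\ge1$. Third, for $m\in\mathbb Z_{\ge0}^n$ let $\mathcal P(m)$ be the set of arrays $k=(k_{ij})_{1\le i<j\le n+1}$ of non-negative integers with $\sum_{i\le l<j}k_{ij}=m_l$ for $1\le l\le n$. Define
\begin{equation}\label{eq:F}
F(m)=\sum_{k\in\mathcal P(m)}\ \sum_\Gamma\ \prod_{\substack{\{i<l\}\in\Gamma\\ k_{il}=0}}(k_{i,l+1}+\dots+k_{i,n+1}),
\end{equation}
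where $\Gamma$ runs over the forests on $\{1,\dots,n\}$ that contain every edge $\{i<l\}$ with $l\le n$ and $k_{il}>0$.

In section \ref{s:group} we translate the action of $A$ into a problem about matrices of power series. In section \ref{s:step} we build its orbits one cutoff at a time. In section \ref{s:count} we deduce the main result.

\begin{thm}\label{thm:main}
Let $c$ be arbitrary.
\begin{enumerate}
\item[(a)] Two elements $x,x'\in\gl(n)_c$ lie in the same $A$-orbit if and only if, for every $\lambda$, we have $t-x'=b_-(t-x)b_+$ for some $b_\pm\in GL(n,\C[[t-\lambda]])$ with $b_-$ lower and $b_+$ upper triangular.
\item[(b)] $\chi(\gl(n)_c/A)=\prod_\lambda F(m(\lambda))$.
\item[(c)] $\frac14e(c)\le\dim\gl(n)_c/A\le e(c)$. Each bound is attained for arbitrarily large values of $e(c)$.
\item[(d)] The fibre $\gl(n)_c$ contains finitely many $A$-orbits if and only if $P_1,\dots,P_{n-1}$ are squarefree. In that case it contains exactly $2^{j(c)-s(c)}3^{s(c)}$ orbits, of which $\binom{s(c)}{d}2^{j(c)-d}$ have dimension $\binom n2-d$.
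\end{enumerate}
\end{thm}

\begin{rem}
The count in Theorem \ref{thm:old} was found independently by Bielawski and Pidstrygach \cite{BP}, using rational maps into a flag manifold. They also reduce the orbit structure to the case of a single pole. Proposition \ref{p:local} below is a matrix form of their reduction. Colarusso and Evens \cite{CE1,CE2} later described the strongly regular part of the nilfibre by means of orbits on the flag variety. Colarusso \cite[\S4.4]{Col} constructs the smaller orbits on which $x_1,\dots,x_{n-1}$ are regular, without enumerating them. Section \ref{s:step} extends his solution varieties to arbitrary cutoffs. Triangular double cosets of invertible matrices over local principal ideal rings were studied by Onn, Prasad and Vaserstein \cite{OPV}, who list them for $n=3$ and explain why no closed list is expected in general.
\end{rem}

The nilfibre $\gl(n)_0$ is the fibre with $p_i=t^i$ for all $i$. Here the upper bound in (c) is $\binom n2-n+1$. In section \ref{s:nil} we find the true second-order term.

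\begin{thm}\label{thm:nil}
Both $\dim\gl(n)_0/A$ and $\max_c\dim\gl(n)_c/A$ are
$$
\binom n2-n\log_2n+O(n).
$$
\end{thm}

We do not obtain an exact formula for $\dim\gl(n)_c/A$ valid for every $c$. Exact values for two families of fibres are given in Example \ref{ex:sharp}.

\section{The group $A$ and triangular equivalence}\label{s:group}

The sets whose dimensions we compute are constructible, as are the maps between them, and we use the theorem on dimensions of fibres freely. Codimension means difference of dimensions. We write $a_+=\max(a,0)$.

Let $\cO=\C[[t]]$ and $\cK=\C((t))$, with valuation $v$. Let $N_+$ and $N_-$ be the upper and lower unitriangular groups. Fix $m\in\mathbb Z^n_{\ge0}$, and put $m_0=0$, $\phi_i=t^{m_i-m_{i-1}}$ and $D=\diag(\phi_1,\dots,\phi_n)$.

\begin{dfn}
$X(m)$ is the set of $n\times n$ matrices $M$ over $\cO$ with $\det M_i=t^{m_i}$ for all $i$, modulo $N_-(\cO)$ on the left and $N_+(\cO)$ on the right.
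\end{dfn}

Such a matrix has a unique Gauss decomposition $M=u_-Du_+$ with $u_\pm\in N_\pm(\cK)$. The entries of $u_\pm$ are minors of $M$ divided by some $\det M_i$, so their poles have bounded order. Each class has a unique \emph{normal} representative, for which the off-diagonal entries of $u_\pm$ lie in $t^{-1}\C[t^{-1}]$. The coefficients of these entries make $X(m)$ an affine variety defined over $\mathbb Z$.

Identify $\cO^n$ with the diagonal matrices. The group $G=(\cO^\times)^n$ acts on $X(m)$ by conjugation. Put
$$
E(M)=\{\gamma\in\cO^n\mid u_-\gamma u_-^{-1}\text{ and }u_+^{-1}\gamma u_+\text{ have entries in }\cO\}.
$$
This is an $\cO$-subalgebra of $\cO^n$ depending only on the class of $M$. It contains $t^N\cO^n$ for some $N$ depending only on $m$. An element $\gamma\in G$ fixes the class of $M$ exactly when $\gamma u_-\gamma^{-1}\in N_-(\cO)u_-$ and $\gamma u_+\gamma^{-1}\in u_+N_+(\cO)$. So the stabilizer is $E(M)^\times$, and $G$ acts through a finite-dimensional algebraic quotient. Let $\epsilon_i$ be the least value of $v(f_i)$ over all $(0,\dots,0,f_i,\dots,f_n)\in E(M)$. Then $\epsilon_1=0$ and
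\begin{equation}\label{eq:eps}
\dim G\cdot M=\dim_\C\cO^n/E(M)=\epsilon_1+\dots+\epsilon_n.
\end{equation}

Write $G=T\times U$, with $T=(\C^\times)^n$ and $U=(1+t\cO)^n$. By the Jordan decomposition,
\begin{equation}\label{eq:jordan}
E(M)^\times=(E(M)^\times\cap T)\times(E(M)^\times\cap U).
\end{equation}
The torus $T$ preserves normal representatives. Let $\pi(M)$ be the finest partition of $\{1,\dots,n\}$ with respect to which the normal representative is block diagonal; blocks need not be intervals. The first factor in (\ref{eq:jordan}) consists of the elements of $T$ that are constant on the blocks. We call $M$ \emph{connected} if there is only one block. In that case the coordinates of any unit of $E(M)$ agree modulo $t$. Every element of $E(M)$ is a unit plus a constant, so
\begin{equation}\label{eq:conn}
\epsilon_2,\dots,\epsilon_n\ge1\quad\text{if $M$ is connected.}
\end{equation}

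Now let $x\in\gl(n)_c$. Expand $t-x$ in the local coordinate $t-\lambda$, and multiply on the left by the diagonal matrix of units that turns each leading minor $p_i$ into $(t-\lambda)^{m_i(\lambda)}$. This gives a point of $X(m(\lambda))$.

\begin{prop}\label{p:local}
The resulting morphism $\gl(n)_c\to\prod_\lambda X(m(\lambda))$ is bijective, and it carries the $A$-orbits onto the orbits of $\prod_\lambda G$.
\end{prop}

\begin{proof}
Suppose that $u_\lambda\in N_+(\C((t-\lambda)))$ is given for each $\lambda\in\C$, with almost all $u_\lambda$ equal to $1$. There is a unique $u\in N_+(\C(t))$ with $u(\infty)=1$ such that each $u_\lambda^{-1}u$ is regular at $\lambda$. Indeed, regularity of $u_{ij}+\sum_{l>i}(u_\lambda^{-1})_{il}u_{lj}$ prescribes the principal parts of $u_{ij}$, by descending induction on $i$. The transposed statement holds for $N_-$.

Let $D_c=\diag(p_i/p_{i-1})$. For $x\in\gl(n)_c$ we have $t-x=u_-D_cu_+$, where $u_\pm(\infty)=1$ and $u_\pm$ have poles only at roots of the $p_i$. Uniqueness therefore gives injectivity. Conversely, a point of the product determines rational matrices $u_\pm$ such that $u_-D_cu_+$ has no finite pole. At infinity this matrix is $t\cdot\mathrm{Id}+O(1)$. It thus equals $t-x$ for some $x\in\gl(n)_c$.

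Let $x'$ be the image of $x$ under (\ref{eq:flow}). Put $f=e^g$ and $\gamma=\diag(f(t)\mathrm{Id}_i,\mathrm{Id}_{n-i})$, and write $x=\left(\begin{smallmatrix}x_i&B\\C&H\end{smallmatrix}\right)$. The matrices $t-x'$ and $\gamma(t-x)\gamma^{-1}$ have the same cutoff $t-x_i$ and the same Schur complement $t-H-C(t-x_i)^{-1}B$. In their block Gauss decompositions, the off-diagonal blocks of the unipotent factors differ by
$$
(t-x_i)^{-1}(f(t)-f(x_i))B\quad\text{and}\quad C(f(t)^{-1}-f(x_i)^{-1})(t-x_i)^{-1}.
$$
These have no poles. Hence (\ref{eq:flow}) acts on each $X(m(\lambda))$ as conjugation by $\gamma$. Any polynomial $g$ is allowed here, since $g(x_i)$ depends only on $g$ modulo $p_i$. So $f$ can have arbitrary invertible jets at the finitely many points $\lambda$. Since scalars act trivially, $A$ and $\prod_\lambda G$ induce the same transformations.
\end{proof}

This proves Theorem \ref{thm:main}(a). For if $t-x'=b_-(t-x)b_+$, comparison of leading minors shows that the diagonal parts of $b_-$ and $b_+$ are mutually inverse. We also obtain a constructible bijection
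\begin{equation}\label{eq:product}
\gl(n)_c/A\simeq\prod_\lambda X(m(\lambda))/G.
\end{equation}

\section{Constructing orbits one cutoff at a time}\label{s:step}

\subsection{Overview}
We describe the extensions of a point $M$ by one row and one column. They depend only on the module $\coker M$, which takes the place of the regular Jordan form used in \cite{Col}.

An $\cO$-module has \emph{type} $\mu=(\mu_1\ge\mu_2\ge\cdots)$ if it is isomorphic to $\bigoplus_j\cO/t^{\mu_j}$. For $Q$ of finite length, $Q^*=\Hom(Q,\cK/\cO)$ has the same type. The \emph{order} $\ord y$ of an element is the least $a\ge0$ with $t^ay=0$. We put
$$
S_j(\mu)=\sum_{l\ge j}\mu_l,\qquad |\mu|=S_1(\mu),\qquad \sn(\mu)=\sum_{j\ge2}S_j(\mu).
$$
We write $\rho\prec\mu$ if $\mu_j\ge\rho_j\ge\mu_{j+1}$ for all $j$. Equivalently, the diagram of $\rho$ is obtained by removing at most one box from each column of $\mu$.

\subsection{Solution varieties}

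\begin{dfn}
For $Q$ of finite length and $\phi\in\cK^\times$, the \emph{solution variety} is
$$
\Xi(Q,\phi)=\{(y,z)\in Q\times Q^*\mid z(y)\equiv-\phi \bmod\cO\}.
$$
To a point $(y,z)$ we attach the modules
$$
N_z=\{(\xi,s)\in Q\oplus\cK\mid z(\xi)\equiv-s\bmod\cO\},\qquad Q'=N_z/\cO(y,\phi).
$$
\end{dfn}

For $\gamma\in E(M)$ we have $(u_-\gamma u_-^{-1})M=M(u_+^{-1}\gamma u_+)$. So $u_-\gamma u_-^{-1}$ induces an endomorphism of $\coker M$, which we denote by $\alpha$.

\begin{lem}\label{l:step}
Let $M\in X(m_1,\dots,m_{i-1})$, $Q=\coker M$ and $\phi=\phi_i$.
\begin{enumerate}
\item[(a)] The points $M'\in X(m_1,\dots,m_i)$ with cutoff $M$ correspond bijectively to the points $(y,z)\in\Xi(Q,\phi)$, and $\coker M'\simeq Q'$.
\item[(b)] For $f\in\cO$, we have $(\gamma,f)\in E(M')$ if and only if $\gamma\in E(M)$, $\alpha y=fy$ and $z\alpha=fz$. The corresponding endomorphism of $Q'$ is induced by $(\xi,s)\mapsto(\alpha\xi,fs)$.
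\item[(c)] The orbits lying over the orbit of $M$ correspond to the orbits of $E(M)^\times$ on $\Xi(Q,\phi)$, acting by $(y,z)\mapsto(\alpha y,z\alpha^{-1})$. The dimension of the orbit of $M'$ is the sum of those of the orbits of $M$ and $(y,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
An extension with the required determinant has the form
$$
M'=\begin{pmatrix}M&\mathbf y\\ \mathbf z&\phi+\mathbf zM^{-1}\mathbf y\end{pmatrix}.
$$
By uniqueness of the Gauss decomposition, two extensions of $M$ are equivalent exactly when the columns $\mathbf y$ agree modulo the columns of $M$ and the rows $\mathbf z$ agree modulo the rows of $M$. Let $y$ be the class of $\mathbf y$, and put $z(\xi)=\mathbf zM^{-1}\xi$. The last entry of $M'$ lies in $\cO$ exactly when $z(y)\equiv-\phi$. The map $\cO^{i-1}\oplus\cO\to N_z$ given by $(\xi,w)\mapsto(\xi,w-\mathbf zM^{-1}\xi)$ is onto. Its kernel is spanned by the first $i-1$ columns of $M'$, and it sends the last column to $(y,\phi)$. This proves (a).

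Put $a=u_-\gamma u_-^{-1}$. The two conjugates of $(\gamma,f)$ in the definition of $E(M')$ are
$$
\begin{pmatrix}a&0\\ \mathbf zM^{-1}(a-f)&f\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}M^{-1}aM&M^{-1}(a-f)\mathbf y\\0&f\end{pmatrix},
$$
which gives (b). For $\gamma\in E(M)^\times$, the conjugate of $M'$ by $(\gamma,1)$ is equivalent to $\diag(a,1)\,M'\diag(M^{-1}a^{-1}M,1)$. This corresponds to $(\alpha y,z\alpha^{-1})$. Since scalar matrices act trivially on $M'$, (c) follows.
\end{proof}

Taking $\gamma=0$ in (b), we see that for any point of $X(m)$ whose $i$th step is $(y,z)$,
\begin{equation}\label{eq:ord}
\epsilon_i\ge\max(\ord y,\ord z).
\end{equation}

\begin{exam}\label{ex:cyclic}
Suppose that $Q=\cO/t^a$ is cyclic and $\phi=t^{b-a}$. Then $\Xi(Q,\phi)$ is the set of solutions of $yz=-t^b$ in $\cO/t^a$. The orbits in (c) are those of $(y,z)\mapsto(fy,f^{-1}z)$, $f\in\cO^\times$, and have dimension $\max(\ord y,\ord z)$. With $y,z$ lifted to $\cO$, the module $Q'$ is the cokernel of $\left(\begin{smallmatrix}t^a&y\\z&t^{b-a}+t^{-a}yz\end{smallmatrix}\right)$.
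\end{exam}

\subsection{Dimensions of strata}
The next lemma is classical in substance; compare the Pieri rule for Hall polynomials \cite[Ch.~II]{Mac} and the description of centralizer orbits in \cite{BGH}. We allow $\mu_1=\infty$, meaning one free summand, and we set $v(0)=a$ in $\cO/t^a$.

\begin{lem}\label{l:pieri}
Let $Q=\bigoplus_{j=1}^r\cO/t^{\mu_j}$. For a partition $\rho\prec\mu$ put $w_j=S_j(\rho)-S_{j+1}(\mu)$ and $B_\rho=\{y\in Q\mid v(y_j)\ge w_j\text{ for all }j\}$.
\begin{enumerate}
\item[(a)] If $Q/\cO y$ has finite length and type $\rho$, then $\rho\prec\mu$ and $y\in B_\rho$.
\item[(b)] If $\rho\prec\mu$ and $v(y_j)=w_j$ for all $j$, then $Q/\cO y$ has type $\rho$.
\item[(c)] If $\mu_1<\infty$, the $j$th summand of $B_\rho$ has length $S_j(\mu)-S_j(\rho)$, and for $y$ as in (a) the orbit $\Aut(Q)y$ is dense in $B_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The length of column $a+1$ of $\mu$ is the minimal number of generators of $t^aQ$. Since $t^a(Q/\cO y)$ is a quotient of $t^aQ$ by a cyclic submodule, $\rho\prec\mu$ in (a). This relation says precisely that the sequences $w_j$ and $\mu_j-w_j$ are non-negative and non-increasing.

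The quotient has type $\rho$ exactly when, for each $j$, the least valuation of a minor of size $r-j+1$ of $(\diag(t^{\mu_l})\mid y)$ is $S_j(\rho)$. The non-zero minors with row set $I$ have valuations $\sum_{l\in I}\mu_l$ and $v(y_p)+\sum_{l\in I\setminus p}\mu_l$ for $p\in I$. The choice $I=\{j,\dots,r\}$, $p=j$ proves (a). Under the hypothesis of (b), the two monotonicity properties show that this choice gives the least valuation. This proves (b).

In (c), the lengths are $\mu_j-w_j$. The orbit is dense in $\End(Q)y$. This submodule is stable under the projections onto the summands and under the natural surjections and injections between them. Hence it equals $B_{\rho'}$ for some $\rho'\prec\mu$. Applying (b) to a general element gives $\rho'=\rho$.
\end{proof}

Let $Q$ have finite length and type $\mu$, and let $|\nu|=|\mu|+v(\phi)$. Denote by $\Xi_\nu\subset\Xi(Q,\phi)$ the subset where $Q'$ has type $\nu$.

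\begin{prop}\label{p:strata}
\begin{enumerate}
\item[(a)] The subset of $\Xi_\nu$ where $\ker z$ has type $\sigma$ is non-empty if and only if $\sigma\prec\mu$ and $\sigma\prec\nu$. It then has dimension $|\mu|+\sn(\mu)-\sn(\nu)$.
\item[(b)] For every $j\ge1$, the subset where $Q/\cO y$ has type $\rho$ and $\ker z$ has type $\sigma$ has codimension at least $S_j(\rho)+S_j(\sigma)-S_j(\mu)-S_{j+1}(\nu)$ in $\Xi_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
The dual of $\ker z$ is $Q^*/\cO z$. By Lemma \ref{l:pieri}, it can have type $\sigma$ exactly when $\sigma\prec\mu$, and the corresponding $z$ form a set of dimension $\sum_j(S_j(\mu)-S_j(\sigma))$.

Fix such a $z$. The projection $N_z\to\cK$ has kernel $\ker z$ and image $t^{|\sigma|-|\mu|}\cO$, so $N_z\simeq\cO\oplus\ker z$. Elements of the form $(y,\phi)$ exist exactly when $|\nu|\ge|\sigma|$. They have a fixed free coordinate, of valuation $|\nu|-|\sigma|$, and an arbitrary torsion coordinate. Apply Lemma \ref{l:pieri} to the type $(\infty,\sigma_1,\sigma_2,\dots)$. We find that $Q'$ can have type $\nu$ exactly when $\sigma\prec\nu$. The corresponding $y$ then form a dense subset of a coset of a submodule $B'\subset\ker z$ whose type has parts $S_j(\sigma)-S_{j+1}(\nu)$. The total dimension is $\sum_j(S_j(\mu)-S_{j+1}(\nu))$, which proves (a).

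In (b), $y$ is confined to a coset of $B'\cap B_\rho$. The type of this module is contained in the types of both $B'$ and $B_\rho$. Comparing $j$th parts, its codimension in $B'$ is at least $(S_j(\sigma)-S_{j+1}(\nu))-(S_j(\mu)-S_j(\rho))$.
\end{proof}

Call a sequence of partitions $\umu=(\mu^0,\dots,\mu^n)$ with $|\mu^i|=m_i$ \emph{admissible} if corresponding columns of $\mu^{i-1}$ and $\mu^i$ always differ in length by at most one. This is the interlacing condition of S\'a \cite{Sa} and Thompson \cite{Th}. Let $X(\umu)\subset X(m)$ be the set where each $\coker M_i$ has type $\mu^i$. By Lemma \ref{l:step} and Proposition \ref{p:strata}, it is non-empty exactly when $\umu$ is admissible, and then
\begin{equation}\label{eq:dim}
\dim X(\umu)=\sum_{i<n}m_i-\sn(\mu^n).
\end{equation}
Under Proposition \ref{p:local}, $\mu^i$ is the Jordan type of $x_i$ at $\lambda$. By (\ref{eq:flow}), $\dim A\cdot x$ is at most the sum of the degrees of the minimal polynomials of $x_1,\dots,x_{n-1}$. So any choice of admissible sequences $\umu(\lambda)$ gives
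\begin{equation}\label{eq:lower}
\dim\gl(n)_c/A\ge\binom n2-\sum_\lambda\Bigl(\sn(\mu^n(\lambda))+\sum_{i<n}\mu_1^i(\lambda)\Bigr).
\end{equation}

\section{Counting $A$-orbits in $\gl(n)_c$}\label{s:count}

By (\ref{eq:product}), we may study one root $\lambda$ at a time.

\subsection{The Euler characteristic}
We use two known results. The first is the Gindikin-Karpelevich formula \cite[Theorem 1.2]{BFK}. With $\cO=\mathbb F_q[[t]]$ and $a\in\mathbb Z^n$, it says that the number of lattices lying in both orbits $N_-(\cK)\cdot\cO^n$ and $N_+(\cK)\cdot t^a\cO^n$ is the coefficient of $\zeta^a$ in
$$
\prod_{i<j\le n}\frac{1-q^{j-i-1}\zeta_i/\zeta_j}{1-q^{j-i}\zeta_i/\zeta_j}.
$$
The second is a theorem of Katz \cite[Appendix]{HRV}. If a separated scheme of finite type over $\mathbb Z$ has $P(q)$ points over every $\mathbb F_q$, with $P$ a polynomial, then its set of complex points has Euler characteristic $P(1)$.

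\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By (\ref{eq:jordan}), the fibres of $X(m)/T\to X(m)/G$ are the affine spaces $U/(U\cap E(M)^\times)$. So it suffices to show that $\chi(X(m)/T)=F(m)$.

Each coordinate on $X(m)$ is scaled by a root of $T$, which we view as an edge on $\{1,\dots,n\}$. Stratify by the set of non-zero coordinates. On each stratum, choose among these coordinates a maximal subset whose edges form a forest, and set them equal to $1$. The disjoint union of the resulting schemes over $\mathbb Z$ meets every $T$-orbit exactly once, over any field. By Katz's theorem, it remains to count the $T(\mathbb F_q)$-orbits on $X(m)(\mathbb F_q)$.

A point of $X(m)$ is the same as a pair of lattices $L=u_-^{-1}\cO^n$ and $L'=Du_+\cO^n$ with $L'\subset L$. Suppose $L\in N_+(\cK)\cdot t^a\cO^n$, and put $k_{i,n+1}=m_i-m_{i-1}-a_i$. By the Hermite normal form, there are $\prod_iq^{(n-i)k_{i,n+1}}$ choices of $L'$ if all $k_{i,n+1}\ge0$, and none otherwise. Expanding the Gindikin-Karpelevich product, we get
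$$
|X(m)(\mathbb F_q)|=\sum_{k\in\mathcal P(m)}\ \prod_{i<l\le n}\varphi(k_{il})\,q^{\omega_{il}},\qquad \omega_{il}=\sum_{j>l}k_{ij},
$$
where $\varphi(0)=1$ and $\varphi(k)=(q-1)q^{k-1}$ for $k>0$.

For $\tau\in T(\mathbb F_q)$, let $\delta_{il}$ be $1$ if $\tau_i=\tau_l$ and $0$ otherwise. The fixed points of $\tau$ are the points that are block diagonal for its level sets. Applying the last formula to each block, their number is
$$
\sum_{k\in\mathcal P(m)}\ \prod_{\substack{i<l\le n\\k_{il}>0}}\varphi(k_{il})q^{\omega_{il}}\delta_{il}\prod_{\substack{i<l\le n\\k_{il}=0}}\bigl(1+(q^{\omega_{il}}-1)\delta_{il}\bigr).
$$
By Burnside's lemma, the number of orbits is the average of this over $\tau$. Expand it into monomials $\prod_{\{i<l\}\in\Gamma}\delta_{il}$ indexed by graphs $\Gamma$. The average of such a monomial is $(q-1)^{-r}$, where $r$ is the number of edges in a spanning forest of $\Gamma$. Each edge of $\Gamma$ contributes a factor divisible by $q-1$. Thus the average is a polynomial in $q$, and only forests contribute at $q=1$. The value there is (\ref{eq:F}).
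\end{proof}

\begin{exam}
For the nilfibre in $\gl(3)$ one finds $F(1,2,3)=19$. This can be checked directly. If $x_2=0$, then $A$ acts through $T$ on the quadric $x_{13}x_{31}+x_{23}x_{32}=0$, and the orbit space consists of nine points and a copy of $\C^\times$. By Example \ref{ex:cyclic}, each of the two orbits of non-zero $x_2$ contributes five points and a copy of $\C^\times$. Only four of all these orbits are strongly regular.
\end{exam}

\subsection{The number of parameters}
Put $g_i=\min(m_i,m_{i-1}+m_{i+1})$ and $e(m)=\sum_{i=1}^{n-1}(g_i-1)_+$. Then $e(c)=\sum_\lambda e(m(\lambda))$.

\begin{prop}\label{p:upper}
$\dim X(m)/G\le e(m)$.
\end{prop}

\begin{proof}
First consider the connected points. By (\ref{eq:eps}) and (\ref{eq:dim}), it is enough to prove $m_i-\epsilon_{i+1}\le(g_i-1)_+$ for $1\le i<n$. If $g_i=m_i$, this follows from (\ref{eq:conn}). Otherwise $m_i>m_{i-1}+m_{i+1}$. Let $(y,z)$ be step $i+1$. Since $z(y)$ has order $m_i-m_{i+1}$, inequality (\ref{eq:ord}) gives $m_i-\epsilon_{i+1}\le m_{i+1}$. This suffices if $m_{i-1}\ge1$. If $m_{i-1}=0$, then $\coker M_i$ is cyclic by admissibility, and $v(y)+v(z)=m_{i+1}$ by Example \ref{ex:cyclic}. Then (\ref{eq:ord}) gives $m_i-\epsilon_{i+1}\le\lfloor m_{i+1}/2\rfloor\le(m_{i+1}-1)_+$.

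An arbitrary normal $M$ is the direct sum of connected points indexed by the blocks $B$ of $\pi(M)$, and $G$ acts block by block. Let $m^B_l$ be the valuation of the principal minor on $B\cap[1,l]$, so that $\sum_Bm^B_l=m_l$. There are finitely many possibilities for these data. By the connected case, each of them contributes at most $\sum_B\sum_{i\in B,\,i<\max B}(g_i^B-1)_+$ parameters. Here $g^B_i=\min(m_i^B,m^B_{i-1}+m^B_{i^+})$, and $i^+$ is the successor of $i$ in $B$. If $i^+=i+1$, then clearly $g_i^B\le g_i$. Otherwise $m_{i+1}\ge m^B_{i+1}=m^B_i$, and so $g_i\ge m_i^B\ge g_i^B$.
\end{proof}

\begin{prop}\label{p:lower}
$\dim X(m)/G\ge e(m)/4$.
\end{prop}

\begin{proof}
Put $u_i=\min(m_i,m_{i+1})$. Call $i$ a \emph{peak} if $2\le i\le n-1$ and both $m_{i-1}$ and $m_{i+1}$ are odd and smaller than $m_i$. Peaks are never adjacent. We will show that
\begin{equation}\label{eq:peaks}
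\dim X(m)/G\ge\sum_{i=1}^{n-1}\lfloor u_i/2\rfloor+\#\{\text{peaks}\}.
\end{equation}
This implies the proposition. Indeed $g_i\le u_{i-1}+u_i$, so $(g_i-1)_+$ exceeds $2\lfloor u_{i-1}/2\rfloor+2\lfloor u_i/2\rfloor$ by at most one. It can exceed it only if $u_{i-1},u_i$ are odd and $m_i\ge u_{i-1}+u_i$, in which case $i$ is a peak.

We build a family of orbits by Lemma \ref{l:step}(c). We take $\coker M_i$ of type $(m_i-1,1)$ at the peaks and cyclic elsewhere. The numbers of parameters gained at the successive steps add up.

Consider a step from type $(a)$ to type $(b)$, and let $k=\lfloor\min(a,b)/2\rfloor$. By Proposition \ref{p:strata}, the solutions with $v(z)=k$ form a set of dimension $a$. They satisfy $v(y)\ge k$, so their orbits have dimension $a-k$. We gain $k$ parameters.

At a peak the types are $(a)$, $(b-1,1)$, $(d)$, with $a=2a'+1<b$ and $d=2d'+1<b$. We need $a'+d'+1$ parameters from these two steps. In the first step take $v(z)=a'+1$. By Proposition \ref{p:strata} this gives a set of dimension $2a'$. As $Q'$ is not cyclic, the matrix in Example \ref{ex:cyclic} vanishes modulo $t$, and so $v(y)\ge a'+1$. The orbits have dimension $a'$, and we gain $a'$ parameters.

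In the second step $Q=\cO/t^{b-1}\oplus\cO/t$, and the equation is
$$
y_1z_1\equiv-t^{d-1}-y_2z_2t^{b-2}\pmod{t^{b-1}}.
$$
Take $y_2,z_2\ne0$ and $v(z_1)=d'$. The solutions $y_1$ form an affine space of dimension $d'$, and all have $v(y_1)\ge d'$. We obtain a set of dimension $b+1$. On it $Q'$ is cyclic, because the lower right $2\times2$ minor of its $3\times3$ presentation matrix is a unit. The orbits of the scalars on this set have dimension $b-1-d'$. Since the preceding cokernel is cyclic, Lemma \ref{l:step}(b) shows that the image of $E(M_i)$ in $\End(Q)$ is a cyclic module modulo scalars. Also $t\End(Q)$ consists of scalars. So the scalars have codimension at most one in this image, and the orbits of $E(M_i)^\times$ through our set have dimension at most $b-d'$. We gain at least $d'+1$ parameters, which proves (\ref{eq:peaks}).
\end{proof}

The following examples complete the proof of Theorem \ref{thm:main}(c).

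\begin{exam}\label{ex:sharp}
Suppose that $p_n$ is squarefree and $|m_i(\lambda)-m_{i-1}(\lambda)|\le1$ for all $i,\lambda$. Then the partitions with a single column form admissible sequences. By (\ref{eq:lower}), $\dim\gl(n)_c/A\ge\sum_\lambda\sum_{i<n}(m_i(\lambda)-1)_+\ge e(c)$, so $\dim\gl(n)_c/A=e(c)$. If $m(0)=(1,2,\dots,k,\dots,2,1)$ and all other roots of $p_1\cdots p_n$ are simple, this number is $(k-1)^2$.

Next let $a=2k+1\le n-2$. Suppose that $m_a(0)=m_{a+1}(0)=a$, that the other $m_i(0)$ vanish, and that all other roots of $p_1\cdots p_n$ are simple. Then $e(c)=4k$, and all cokernels are cyclic. By Example \ref{ex:cyclic}, parameters arise only from the equation $yz=0$ in $\cO/t^a$, that is, $\ord y+\ord z\le a$. The solutions with given orders have $\min(\ord y,\ord z)$ parameters. Hence $\dim\gl(n)_c/A\le k=e(c)/4$, and equality holds.
\end{exam}

\subsection{Fibres with finitely many orbits}

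\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
By (c), the number of orbits is finite exactly when $e(c)=0$, which means that all $P_i$ are squarefree. Assume this, and let $m=m(\lambda)$. If $i<n$ and $m_i\ge2$, then $m_{i-1}+m_{i+1}\le1$. By admissibility, $\coker M_i$ is therefore cyclic for every $M\in X(m)$ and every $i<n$.

An orbit in $X(m)$ thus amounts to a choice, for each $1\le i<n$, of an orbit in Example \ref{ex:cyclic} with $(a,b)=(m_i,m_{i+1})$. The only constraint is that $Q'$ be cyclic when $i<n-1$. There are three cases.

If $a=0$ or $b=0$, there is one orbit, of dimension $a$, and $Q'$ is cyclic. If $a\ge2$ and $b=1$, then exactly one of $y,z$ is a unit. There are two orbits, both of dimension $a$, and $Q'$ is cyclic. If $a=1$ and $b\ge1$, the equation is $yz=0$ in $\C$. There are two orbits of dimension one, with $Q'$ cyclic, and there is the origin, with $Q'=\cO/t\oplus\cO/t^{b-1}$. The origin is allowed exactly when $b=1$ or $i=n-1$.

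Since $\sum_\lambda\sum_{i<n}m_i(\lambda)=\binom n2$, the number of orbits of dimension $\binom n2-d$ is the coefficient of $\zeta^d$ in $2^{j(c)-s(c)}(2+\zeta)^{s(c)}$.
\end{proof}

\section{$A$-orbits in the nilfibre}\label{s:nil}

To prove Theorem \ref{thm:nil}, we give a lower bound for the nilfibre and a matching upper bound for all fibres.

\subsection{A large family of orbits}\label{s:tree}
Form a binary tree whose root has label $n+1$, and in which a node with label $l\ge2$ has children labelled $\lfloor l/2\rfloor$ and $\lceil l/2\rceil$. To each of its $n$ internal nodes attach the function
\begin{align*}
h_l(k)&=\min(k+1,\,l-k-1)_+\\
&=(l-k-1)_+-(\lfloor l/2\rfloor-k-1)_+-(\lceil l/2\rceil-k-1)_+
\end{align*}
of the integer $k\in[0,n]$. The sum of these functions telescopes to $n-k$. Let $\mu^{n-k}$ be the partition whose column lengths are the numbers $h_l(k)$, sorted. We have $|h_l(k+1)-h_l(k)|\le1$, and sorting preserves such bounds. So $\umu$ is admissible, and $\mu^n=(n)$.

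The internal nodes occupy $\lceil\log_2(n+1)\rceil$ levels, and the labels on each level add up to at most $n+1$. Since $\sum_{i<n}\mu_1^i=\sum(l-2)$, inequality (\ref{eq:lower}) gives
$$
\dim\gl(n)_0/A\ge\binom n2-(n+1)\lceil\log_2(n+1)\rceil+2n.
$$

\subsection{An upper bound for given Jordan types}
An orbit can be much smaller than the degrees of the minimal polynomials suggest. The next result controls the codimension of the set where this happens.

\begin{prop}\label{p:cost}
Let $\umu$ be admissible, let $Q_i=\bigoplus_p\cO/t^{\mu^i_p}$, and put $\ell=\dim\End(Q_n)$. For $1\le i\le n$ let $C_i$ be the supremum of the numbers
\begin{gather}
\tfrac12(\mu_1^i+m_{i-1}-m_i),\label{eq:costA}\\
\mu^i_{r+1}-\sum_{p\le r}(\mu^i_p-\mu^{i-1}_p)-\frac{\ell}{(r-3)^2-(n-i)},\label{eq:costB}
\end{gather}
where $r$ runs over the integers greater than $3+\sqrt{n-i}$. Then
$$
\dim X(\umu)/G\le\sum_{i<n}m_i-\sn(\mu^n)-\sum_{i=1}^nC_i.
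$$
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one step.} Let $\cL_i$ be the set of triples $(y,z,\theta)$, where $(y,z)\in\Xi(Q_{i-1},\phi_i)$ and $\theta:Q'\to Q_i$ is an isomorphism. By Lemma \ref{l:step}(a), $\prod_i\cL_i$ parametrizes the points $M\in X(\umu)$ together with isomorphisms $\coker M_i\simeq Q_i$. Its projection to $X(\umu)$ has fibres of constant dimension.

Given a point of $\cL_i$, and given $\alpha\in\End(Q_{i-1})$ and $f\in\cO$ with $\alpha y=fy$ and $z\alpha=fz$, the formula in Lemma \ref{l:step}(b) defines an endomorphism of $Q_i$. We say that $\alpha$ \emph{propagates} to it by means of $f$. Let $\cF_i\subset\End(Q_i)$ be the submodule of endomorphisms that propagate all the way to $Q_n$ by means of some $f_{i+1},\dots,f_n$. It depends only on the chosen points of $\cL_{i+1},\dots,\cL_n$. If $fy=0$ and $fz=0$, let $\alpha_f\in\End(Q_i)$ be the endomorphism to which $0$ propagates. Then
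$$
\epsilon_i=\min\{v(f)\mid fy=0,\ fz=0,\ \alpha_f\in\cF_i\}.
$$
In particular $\epsilon_i$ does not depend on the points of $\cL_1,\dots,\cL_{i-1}$.

Fix points of $\cL_{i+1},\dots,\cL_n$, an integer $\epsilon$, and partitions $\rho,\sigma$. Let $W\subset\cL_i$ be the set where $\epsilon_i=\epsilon$, $Q_{i-1}/\cO y$ has type $\rho$, and $\ker z$ has type $\sigma$. We claim that if $W$ is non-empty, then
\begin{equation}\label{eq:claim}
\codim W+\epsilon\ge C_i.
\end{equation}
Granting this, choose the points of $\cL_n,\cL_{n-1},\dots,\cL_1$ in that order. We see that the subset of $X(\umu)$ with given $\epsilon_1,\dots,\epsilon_n$ has codimension at least $\sum_i(C_i-\epsilon_i)$. The proposition then follows from (\ref{eq:eps}) and (\ref{eq:dim}).

Write $\mu=\mu^{i-1}$, $\nu=\mu^i$ and $\phi=\phi_i$. By (\ref{eq:ord}), $2\epsilon\ge2|\mu|-|\rho|-|\sigma|$. Adding Proposition \ref{p:strata}(b) with $j=1$ gives $\codim W+2\epsilon\ge\nu_1+|\mu|-|\nu|$. Hence $\codim W+\epsilon$ is at least (\ref{eq:costA}). To treat (\ref{eq:costB}), put $R=r-3$ and $j=r+1=R+4$.

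\emph{Step 2: a linear equation for $\cF_i$.} If $\alpha$ propagates to $0$ by means of $f=0$, then $(\alpha\xi,0)\in\cO(y,\phi)$ for all $\xi$, and so $\alpha=0$. An element of $\cF_i$ is therefore determined by $f_{i+1},\dots,f_n$ and the resulting endomorphism of $Q_n$. The possible tuples $(f_{i+1},\dots,f_n)$ form a submodule of $\cO^{n-i}$. So $\cF_i$ has a submodule with $n-i$ generators and of colength at most $\ell$.

Let $b_p$ be the standard generators of $Q_i$, with $b_p=0$ if $\nu_p=0$. Define $b_p^*\in Q_i^*$ by $b_p^*(b_q)=\delta_{pq}t^{-\nu_p}$. Let $\overline\cF$ be the image of $\cF_i$ in $(\cK/\cO)^{R^2}$ under $\alpha\mapsto(b_p^*\alpha b_q)_{p,q\le R}$. In a suitable basis of $\cO^{R^2}$ it has the form $\bigoplus_st^{-a_s}\cO/\cO$. Put $a=\min a_s$. The length of $\overline\cF/t^a\overline\cF$ is $aR^2$, and it is at most $a(n-i)+\ell$. Thus
\begin{equation}\label{eq:a}
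a\le\ell/(R^2-(n-i)).
\end{equation}
The coordinate with $a_s=a$ provides $\Lambda_{pq}\in\cO$, one of them a unit, such that $t^a\sum_{p,q\le R}\Lambda_{pq}\,b_p^*\alpha b_q=0$ for all $\alpha\in\cF_i$.

\emph{Step 3: the equation satisfied on $W$.} Fix $(y,z)$ occurring in $W$, and let $\Theta$ be the set of all isomorphisms $\theta:Q'\to Q_i$. Let $y'\in Q'$ be the class of $(0,1)$, and define $z'\in Q'^*$ by $z'(\xi,s)=s/\phi$. Directly from the definitions, $Q'/\cO y'\simeq Q_{i-1}/\cO y$ and $\ker z'\simeq\ker z$. Put
$$
Y_p=b_p^*(\theta y'),\qquad Z_q=z'(\theta^{-1}b_q).
$$
For $f=t^\epsilon$, the element $f\phi$ lies in $\cO$ and kills $y'$ and $z'$. Since $(0,fs)=fs\cdot y'$ in $Q'$, we have $b_p^*\alpha_fb_q=f\phi\,Y_pZ_q$. This product may be computed with any lifts of $Y_p,Z_q$ to $\cK$. So, with $\psi=t^{a+\epsilon}\phi$, every point of $W$ satisfies
\begin{equation}\label{eq:star}
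\psi\sum_{p,q\le R}\Lambda_{pq}Y_pZ_q\in\cO.
\end{equation}

\emph{Step 4: the codimension of (\ref{eq:star}).} Put $\beta=S_j(\nu)-S_j(\rho)$ and $\beta'=S_j(\nu)-S_j(\sigma)$. We show that (\ref{eq:star}) has codimension at least $\beta+\beta'-v(\psi)$ in $\Theta$.

Stratify $\Theta$ by the orders of $Y_{R+1},Y_{R+2},Z_{R+3},Z_{R+4}$, and fix a stratum $\Theta'$. Let $Y_{p'}$ have the larger order $o$ among the first two, and let $Z_{q'}$ have the larger order $o'$ among the last two. By Lemma \ref{l:pieri}(c), applied to $y'$ and to $z'$,
$$
\codim\Theta'\ge\max\bigl(2(\beta-o),2(\beta'-o')\bigr)\ge\beta+\beta'-o-o'.
$$
It remains to show that (\ref{eq:star}) has codimension at least $d=o+o'-v(\psi)$ in $\Theta'$. We may assume $d>0$.

Choose $p,q\le R$ with $\Lambda_{pq}$ a unit. For $\zeta,\eta\in\cO/t^N$, with $N$ large, let $g_{\zeta,\eta}\in\Aut(Q_i)$ be the composite of the elementary automorphisms
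$$
b_{p'}\mapsto b_{p'}+\zeta t^{\nu_p-\nu_{p'}}b_p\qquad\text{and}\qquad b_q\mapsto b_q-\eta b_{q'}.
$$
Replacing $\theta$ by $g_{\zeta,\eta}\theta$ adds $\zeta Y_{p'}$ to $Y_p$ and $\eta Z_{q'}$ to $Z_q$. Otherwise it affects only $Y_{q'}$ and $Z_{p'}$, so it preserves $\Theta'$. For fixed $\theta\in\Theta'$, condition (\ref{eq:star}) on $g_{\zeta,\eta}\theta$ reads
$$
\kappa_0+\kappa_1\zeta+(\kappa_2+\kappa_3\zeta)\eta\in\cO,\qquad\kappa_s\in\cK,\quad v(\kappa_3)=-d.
$$
The set of $\zeta$ for which $\kappa_2+\kappa_3\zeta$ has order $d'$ in $\cK/\cO$ has codimension at least $d-d'$. For such $\zeta$, the condition determines $\eta$ modulo $t^{d'}$ if it can be satisfied. So the solutions $(\zeta,\eta)$ have codimension at least $d$, for every $\theta\in\Theta'$. Projecting the set of solutions $(\theta,\zeta,\eta)$ instead to $(\zeta,\eta)$ shows that (\ref{eq:star}) has codimension at least $d$ in $\Theta'$.

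Finally, add the bound of Step 4 to that of Proposition \ref{p:strata}(b). Since $v(\psi)=a+\epsilon+|\nu|-|\mu|$, we get
$$
\codim W+\epsilon\ge2S_j(\nu)-S_{j+1}(\nu)-S_j(\mu)-|\nu|+|\mu|-a=\nu_j-\sum_{p<j}(\nu_p-\mu_p)-a.
$$
By (\ref{eq:a}) this is at least (\ref{eq:costB}), which proves (\ref{eq:claim}).
\end{proof}

\subsection{Summing over the columns}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Fix $c$ and put $\kappa=\binom n2-\dim\gl(n)_c/A$. By section \ref{s:tree}, it remains to prove $\kappa\ge n\log_2n-O(n)$. All implied constants below are absolute.

For each $\lambda$, choose $\umu(\lambda)$ for which $X(\umu(\lambda))/G$ has the largest dimension. For each $\lambda$ and each column index, let $h(k)$ be the length of that column in $\mu^{n-k}(\lambda)$. Sums over $h$ run over all these functions. We have $|h(k+1)-h(k)|\le1$ and $\sum_hh(k)=n-k$ for $0\le k\le n$. Put
$$
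w_k=\#\{h\mid h(k)>0\},\qquad L=\sum_hh(0)^2,\qquad C(k)=\sum_\lambda C_{n-k}(\lambda),
$$
with $w_k=0$ for $k\ge n$. The numbers $\ell$ of Proposition \ref{p:cost} add up to $L$, and the numbers $\sn(\mu^n(\lambda))$ add up to $(L-n)/2$. Hence
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{L-n}2+\sum_{k=0}^{n-1}C(k),\qquad C(k)\ge\frac{w_k-1}2.
\end{equation}

Choose an integer $k_0\ge1$ that maximizes $\sum_{k<k_0}w_k-2n\log_2k_0$. Then $k_0\le n$. Comparison with the value at $1$ gives
\begin{equation}\label{eq:head}
\sum_{k<k_0}C(k)\ge n\log_2k_0-n/2.
\end{equation}
Comparison with the value at $2^sk_0$ gives $\sum_{k_0\le k<2^sk_0}w_k\le2ns$. Summing over dyadic ranges, we obtain
\begin{equation}\label{eq:err}
\sum_{k\ge k_0}k^{-1/3}w_k=O(n).
\end{equation}

For $k\ge k_0$ we use (\ref{eq:costB}). Put $r_k=10(k+1)^{2/3}$. Take the convex combination of the bounds for $r=\lfloor r_k\rfloor$ and $r=\lfloor r_k\rfloor+1$ in which $r$ has mean $r_k$. Since $\min(h(k),r)$ is affine in $r$ between consecutive integers, this yields
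\begin{multline*}
C(k)\ge\#\{h\mid h(k)>r_k+1\}\\
-\sum_h\bigl(\min(h(k),r_k)-\min(h(k+1),r_k)\bigr)-\frac{L}{35(k+1)^{4/3}}.
\end{multline*}
Sum over $k_0\le k<n$. The last terms add up to at most $L/4$. The middle sums telescope to at most $n+\sum_{k>k_0}(r_k-r_{k-1})w_k$, which is $O(n)$ by (\ref{eq:err}). Writing $I_h=\#\{k\ge k_0\mid h(k)>r_k+1\}$, we have
\begin{equation}\label{eq:tail}
\sum_{k\ge k_0}C(k)\ge\sum_hI_h-L/4-O(n).
\end{equation}

To estimate $I_h$, consider on the cone $0\le g\le\tau$, $\tau>0$, the function
$$
\Psi(\tau,g)=(1+\ln2)g-(\tau+g)\ln(1+g/\tau).
$$
It vanishes for $g=0$, and $\partial_g\Psi=\ln2-\ln(1+g/\tau)$ lies in $[0,\ln2]$. Hence $\Psi\ge0$. Moreover $\partial_\tau\Psi-\partial_g\Psi=g/\tau-\ln2$, and the second derivatives are $O(1/\tau)$.

For fixed $h$, put $\tau(k)=k+h(0)$ and $g(k)=(h(k)-r_k-1)_+$. These points lie in the cone, and $|g(k+1)-g(k)|\le1+O(k^{-1/3})$. If $g(k)>0$, Taylor's formula shows that the increment of $\Psi(\tau(k),g(k))$ from $k$ to $k+1$ is at least $g(k)/\tau(k)-\ln2-O(k^{-1/3})$. If $g(k)=0$, the increment is non-negative. The increments from $k_0$ to $n$ have non-positive sum, because $g(n)=0$. Therefore
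$$
I_h\ln2\ge\sum_{k\ge k_0,\ h(k)>0}\Bigl(\frac{g(k)}{\tau(k)}-O(k^{-1/3})\Bigr).
$$
Since $h(k)\le\tau(k)$, we also have
$$
\frac{g(k)}{\tau(k)}\ge\frac{h(k)}k-\frac{h(0)}k-O(k^{-1/3}).
$$
Here $h(0)/k\le k^{-1/3}$ unless $k<h(0)^{3/2}$. The exceptional $k$ contribute $O\bigl(h(0)\ln(1+h(0))\bigr)$ in total, which is at most $\frac{\ln2}4h(0)^2+O(h(0))$. Summing over $h$ and using (\ref{eq:err}), we find
$$
\sum_hI_h\ge\frac1{\ln2}\sum_{k=k_0}^n\frac{n-k}k-\frac L4-O(n)\ge n\log_2\frac n{k_0}-\frac L4-O(n).
$$
Insert this into (\ref{eq:tail}), and combine with (\ref{eq:head}) and (\ref{eq:kappa}). The terms in $L$ and in $\log_2k_0$ cancel, leaving $\kappa\ge n\log_2n-O(n)$.
\end{proof}

\end{document}
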